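\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lessapprox}
\newcommand{\slow}{\mathrm{slow}}
\newcommand{\fast}{\mathrm{fast}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}

\title[Global well-posedness below $L^2$ for the 3D ZK equation]{Global well-posedness below $L^2$ for the three-dimensional Zakharov--Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

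\begin{document}

\begin{abstract}
We prove that the Zakharov--Kuznetsov equation on $\R^3$ is globally well-posed in $H^s(\R^3)$ for every $s>-2/7$, for real data of any size and without symmetry assumptions. Global well-posedness was previously known for $s\ge0$. Instead of iterating the local theory in time, we apply it on the cubes of a Whitney decomposition of space-time which depends on the solution. Monotonicity formulas along Lipschitz curves bound the number of cubes in which high-frequency waves interact, and this gives an almost conservation law for the truncated mass.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting and motivation}
We study the Zakharov--Kuznetsov equation in three space dimensions,
\begin{equation}\label{zk}\tag{ZK}
\partial_tu+\partial_1\Delta u=\partial_1(u^2),\qquad u(0)=u_0\in H^s(\R^3),
\end{equation}
where $u$ is real-valued. It was introduced in \cite{ZK} as a model for ion-acoustic waves in a magnetized plasma and derived from the Euler--Poisson system in \cite{LLS}. The flow conserves the mass $\|u\|_{L^2}^2$ and commutes with the scaling
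\begin{equation}\label{scaling}
u(t,x)\mapsto R^2u(R^3t,Rx),
\end{equation}
whose critical exponent is $s_c=-1/2$.

Local well-posedness was obtained by Linares and Saut \cite{LS} for $s>9/8$ and by Ribaud and Vento \cite{RV} for $s>1$. Molinet and Pilod \cite{MP} showed that these solutions are global. Herr and Kinoshita \cite{HK} then proved local well-posedness in the whole subcritical range $s>-1/2$, and deduced global well-posedness in $L^2$ from the conservation of mass. Their theorem leaves the following question:
\begin{center}
\emph{Do the solutions of \eqref{zk} with infinite mass exist for all times?}
\end{center}

In one dimension, \eqref{zk} is the Korteweg--de Vries equation. There the question was answered for $s>-3/4$ by the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT1}, and for $s\ge-1$ by Killip and Vi\c{s}an \cite{KV}, who use complete integrability. In two dimensions, Kinoshita \cite{Kin} proved local well-posedness for $s>-1/4$, and Shan, Wang and Zhang \cite{SWZ} obtained global solutions for $s>-1/13$. In three dimensions we are not aware of any large data global result with $s<0$. The equation has a large set of resonant interactions, which cannot be removed by correction terms as in \cite{CKSTT1}. It also has solitons, so that no global dispersive bound is available.

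\subsection{Main result}
We give a positive answer on more than half of the interval $(s_c,0)$.

\begin{thm}\label{thm:main}
Let $-2/7<s<0$. Then \eqref{zk} is globally well-posed in $H^s(\R^3)$: for every real $u_0\in H^s(\R^3)$, the local solution of \cite{HK} extends to all times. Moreover, there is $C=C(s)$ such that
\begin{equation}\label{growth}
\|u(t)\|_{H^s}\le C\big(1+|t|+\|u_0\|_{H^s}\big)^C,\qquad t\in\R.
\end{equation}
\end{thm}

\begin{nb}
We do not claim that $-2/7$ is optimal. The range $-1/2<s\le-2/7$ is not settled here.
\end{nb}

\subsection{Statement of the almost conservation law}
Write $\cL=\partial_t+\partial_1\Delta$ and $\omega(\xi)=\xi_1|\xi|^2$. Let $X^{s,b}$ be the Bourgain space with norm $\|\jap{\xi}^s\jap{\sigma-\omega(\xi)}^b\widetilde U(\sigma,\xi)\|_{L^2}$, where $\widetilde U$ is the space-time Fourier transform. The only dispersive estimates we need are the following.

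\begin{thm}[{\cite[Proposition 2.1 and Theorem 3.1]{HK}}]\label{thm:HK}
One has $\|e^{-t\partial_1\Delta}f\|_{L^4(\R^{1+3})}\lesssim\|f\|_{L^2}$. For every $s>-1/2$ there are $b\in(1/2,1)$ and $b'\in(b-1,0)$ such that
\[
\|\partial_1(U_1U_2)\|_{X^{s,b'}}\lesssim\|U_1\|_{X^{s,b}}\|U_2\|_{X^{s,b}}.
\]
\end{thm}

The group velocity $v(\xi)=-\nabla\omega(\xi)=-|\xi|^2e_1-2\xi_1\xi$ is even and satisfies
\begin{equation}\label{vel}
v_1(\xi)\le-|\xi|^2,\qquad|v(\xi)|\le3|\xi|^2.
\end{equation}
Fix a radial $\varphi\in C_c^\infty(\R^3;[0,1])$ which equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Given $q>0$, set
\[
p_M(\xi)=\varphi\big(v(\xi)/M^2\big),\qquad\|f\|_{(N)}=\|(N+|D|)^{-q}f\|_{L^2}.
\]

\begin{thm}[Almost conservation]\label{thm:ac}
Let $0<q<2/7$ and $\delta=(2-7q)/40$, and let $N$ be a dyadic number which is large in terms of $q$. Let $u\in C(\R;H^\infty)$ be a real solution of \eqref{zk}, and let $J$ be a compact interval such that
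\begin{equation}\label{apriori}
|J|\le1,\qquad\sup_{t\in J}\|u(t)\|_{(N)}\le1.
\end{equation}
Then, for all $t,t'\in J$ and all dyadic $M\ge N$,
\[
\big|\|p_M(D)u(t)\|_{L^2}^2-\|p_M(D)u(t')\|_{L^2}^2\big|\le2M^{2q-2\delta}.
\]
\end{thm}

Let us explain informally where $2/7$ comes from. The mass below frequency $N$ is $\mu=N^{2q}$, and the waves of frequency $N$ have critical norm $a=N^{q-1/2}$. The local theory applies on time intervals of length $\mu^{-3}$, and on each of them the truncated mass changes by about $a\mu$. A plain iteration therefore requires $a\mu^3\ll1$, that is, $q<1/14$.

However, the local theory also applies on a space-time cube of duration $\tau$, provided that the low-frequency mass \emph{inside the cube} is small compared with $\tau^{-1/3}$. A wave of frequency $N$ is much faster than the low frequencies, so it passes each portion of their mass only once. Hence it meets at most $\min\{\tau^{-1},\mu\tau^{1/3}\}\le\mu^{3/4}$ maximal cubes of duration $\tau$. Furthermore, waves exchange mass only if their velocities differ, and two such waves share few cubes. By Cauchy--Schwarz, only the square root of the number of cubes is lost. The condition becomes $a\mu^{3/8}\ll1$, that is, $q<2/7$.

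Several ingredients have a long history. The truncated mass is that of the $I$-method \cite{CKSTT1}. Our monotonicity formula is a variant of Kato's smoothing identity \cite{Kato}; see \cite{CMPS} for its use in the study of solitons of \eqref{zk}. Local energy bounds were combined with short-time estimates at negative regularity in \cite{KT,CHT,Liu}. Bounding the overlap of nonlinear waves through their difference in velocity is the principle behind interaction Morawetz estimates \cite{CKSTT2,PV,IT}. The induction in which the frequency threshold is raised at each step is modelled on Dodson's long-time Strichartz estimates \cite{Dod}. The closest work in spirit is that of Su and Zhao \cite{SZ} on the defocusing cubic Schr\"odinger equation, where the $I$-method is combined with long-time bilinear $L^2$ estimates. Such estimates control quartic terms. Here the increment is cubic, and this is the reason for the decomposition of space-time.

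Section \ref{sec:dec} contains the function spaces and the decomposition. Section \ref{sec:transport} is devoted to the monotonicity formula and Section \ref{sec:local} to the local theory on cubes. Theorems \ref{thm:ac} and \ref{thm:main} are proved in Sections \ref{sec:ac} and \ref{sec:gwp}.

\section{The decomposition of space-time}\label{sec:dec}

Until the end of Section \ref{sec:ac}, we work under the hypotheses of Theorem \ref{thm:ac}. Note that
\begin{equation}\label{numer}
7q/4=1/2-10\delta.
\end{equation}
We first choose $\varepsilon>0$ small in terms of $q$, and set
\[
n=\lceil2/\delta\rceil+1,\qquad k=\lceil2n/\varepsilon\rceil,\qquad N_j=N^{1-\varepsilon+j\varepsilon/n}\quad(0\le j\le n).
\]
We then choose $\eta>0$ small, and finally $N$ large. Put $\tau_0=\eta^3N^{-6q}$.

The letters $H,K,M$ denote dyadic numbers not smaller than $N_0$. Implicit constants may depend on $q,\varepsilon,\eta$, except that they do not depend on $\eta$ in estimates where a power of $\eta$ is displayed. We write $A\la B$ for $A\lesssim H^{C\varepsilon}B$, where $C$ is absolute and $H$ is the largest frequency in the estimate. In particular $\log N\la1$.

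We identify a symbol with its Fourier multiplier. Set $u_{\le H}=\varphi(D/H)u$, $u_H=u_{\le H}-u_{\le H/2}$ and $u_{>H}=u-u_{\le H}$. By \eqref{apriori},
\begin{equation}\label{massH}
\|\jap{\xi/H}^{-1}u(t)\|_{L^2}\lesssim(N+H)^q\lesssim H^{q+\varepsilon/2},\qquad t\in J.
\end{equation}

\subsection{Spaces adapted to a cube}
An \emph{$H$-cube} $Q$ is the product of a time interval of length $\tau_Q$ and a spatial cube of side $r_Q=H^2\tau_Q$. Its centre is $(t_Q,x_Q)$. We only use cubes with $10^{-5}\tau_0\le\tau_Q\le1$, so that
\begin{equation}\label{side}
r_Q\ge H^{2/7},\qquad1\le\kappa_Q:=\tau_Q^{-1/3}\lesssim N^{2q}.
\end{equation}
By translating and rescaling two fixed bump functions, choose $\chi_Q$ equal to $1$ on $2Q$ and supported in $3Q$, and $\chi_Q^+$ equal to $1$ on $4Q$ and supported in $5Q$.

Let $b$ be given by Theorem \ref{thm:HK} for $s=-1/2+\varepsilon$. Then $b\le1/2+\varepsilon/3$. Indeed, take for $U_1=U_2$ the free wave with datum $R^{3/2}f(Rx)$, cut off to unit time, and test the bilinear estimate against $W(R^3t,Rx)$. Letting $R\to\infty$ gives $3b'\le s-1$. Define
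\[
\|U\|_{X^\beta_Q}=\tau_Q^{-1/2}\big\|\big(\jap{\xi/H}^2+\tau_Q|\sigma-\omega(\xi)|\big)^\beta\widetilde U\big\|_{L^2},\qquad X_Q=X_Q^b,\quad Y_Q=X_Q^{1-b},
\]
and $\rho_Q(\xi)=\kappa_Q^{-1/2}\jap{\xi/\kappa_Q}^{-1/2+\varepsilon}$. A weight $w>0$ is \emph{temperate} if $w(\xi+\xi')\lesssim w(\xi)\jap{\xi'}^{C}$ for some $C$. If $\xi,\xi',\xi''$ denote the spatial frequencies of $U_0,U_1,U_2$, we write $\Lambda(m;U_0,U_1,U_2)$ for the integral of $m(\xi,\xi',\xi'')|\widetilde U_0||\widetilde U_1||\widetilde U_2|$ over the set where the three space-time frequencies add up to zero.

\begin{lem}\label{lem:spaces}
Let $Q$ be an $H$-cube and let $w$ be temperate.
\begin{enumerate}
\item[(i)] $\|U\|_{L^\infty_tL^2_x}+\|U\|_{L^4}+\tau_Q^{-1/2}\|U\|_{L^2}+\|U\|_{Y_Q}\lesssim\|U\|_{X_Q}$.
\item[(ii)] $\Lambda(|\xi_1|;U_0,U_1,U_2)\lesssim\|\rho_Q^{-1}U_0\|_{Y_Q}\|\rho_QU_1\|_{X_Q}\|\rho_QU_2\|_{X_Q}$.
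\item[(iii)] Bump functions adapted to $Q$ act boundedly for the norm $\|U\|=\|wU\|_{X^\beta_Q}$, $|\beta|\le1$. If $P$ runs over the translates of $Q$ by $\{0\}\times r_Q\mathbb Z^3$, then
\[
\sum_P\|\chi_PU\|^2\lesssim\|U\|^2,\qquad\Big\|\sum_P\chi_PW_P\Big\|^2\lesssim\sum_P\|W_P\|^2.
\]
\item[(iv)] Multiplication by $\one_J(t)$ is bounded on $Y_Q$. If $K\ge H$ and $\psi$ is a bump function adapted to a $K$-cube $Q'$ with $(H/K)^2\tau_Q\lesssim\tau_{Q'}\lesssim\tau_Q$, then
\[
\|w(\psi W)\|_{Y_{Q'}}\lesssim(K/H)^\varepsilon\|\jap{\xi/H}wW\|_{Y_Q}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Items (i) and (ii) follow from Theorem \ref{thm:HK} by transference, duality and rescaling by $\kappa_Q$. Replacing $1$ by $\jap{\xi/H}^2$ in the modulation weight only increases the norms.

For (iii), a shift of the frequency by $(\sigma',\xi')$ changes the full weight by at most a power of $\jap{(\tau_Q\sigma',r_Q\xi')}$, since $r_Q\ge1$. This gives the first claim. By Parseval's identity on the lattice, $\sum_P|\widetilde{\chi_PU}|^2$ is bounded by the convolution of $|\widetilde U|^2$ with an $L^1$-normalized function which decays rapidly at the same scale. This gives the first inequality, and the second is its dual.

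For (iv), conjugate by the linear flow, fix $\xi$ and rescale time so that $\tau_Q=1$. Since $1-b<1/2$, sharp and smooth time cut-offs are uniformly bounded on $H^{1-b}(\R)$, and $\|F\|_{L^2(I)}\lesssim|I|^{1-b}\|F\|_{H^{1-b}}$ for every interval $I$. Cutting off to the time interval of $Q'$ therefore costs at most $\jap{\xi/H}\tau_{Q'}^{1/2-b}$. We conclude by applying (iii) on $Q'$.
\end{proof}

A \emph{layer} is a family of cubes of one lattice which have the same time interval.

\begin{lem}\label{lem:lwp}
For a layer of $H$-cubes $P$ with $\tau_P\le\tau_0$ and $\dist(t_P,J)\le\tau_0$, and for temperate $w$,
\[
\Big(\sum_P\|w(\chi_Pu)\|_{X_P}^2\Big)^{1/2}\lesssim\sup_\xi\,\jap{\xi/H}^2w(\xi)(N+|\xi|)^q,
\]
with a constant independent of $\eta$.
\end{lem}

\begin{proof}
As $\kappa_P\sim\eta^{-1}N^{2q}$, we have
\begin{equation}\label{rhosmall}
\rho_P(\xi)(N+|\xi|)^q\lesssim\eta^{1/2}.
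\end{equation}
Hence, after rescaling by $\kappa_P$, the function $u(t)$, $t\in J$, is small in $H^{-1/2+\varepsilon}$. The contraction argument based on Theorem \ref{thm:HK} then applies on the time interval of radius $10\tau_0$ around $t$. The weight $\Theta=(N+|\xi|)^{-q}\rho_P^{-1}$ satisfies $\Theta(\xi'+\xi'')\lesssim\Theta(\xi')+\Theta(\xi'')$. The same argument thus bounds the rescaled $X^{0,b}$ norm of $(N+|\xi|)^{-q}u$ on that interval by $C\|u(t)\|_{(N)}$. It remains to use Lemma \ref{lem:spaces}(iii).
\end{proof}

\subsection{The Whitney cubes}
Let $V=\varphi(D/N^{1-2\varepsilon})u$, so that $\|V(t)\|_{L^2}^2\le2N^{2q}$ on $J$. For $t\in J$, define
\[
\lambda_H(t,x)=\inf\Big\{\tau>0:\int_{|y-x|\le H^2\tau}V(t,y)^2\,dy\ge2\eta\tau^{-1/3}\Big\}\in[\tau_0,\infty].
\]
For $z=(t,x)\in\R^{1+3}$, put $d_H(z,z')=|t-t'|+H^{-2}|x-x'|$ and
\begin{equation}\label{defT}
T_H(z)=\min\Big\{\tau_0+\dist(t,\R\setminus J),\ \inf_{z'\in J\times\R^3}\big(\lambda_H(z')+d_H(z,z')\big)\Big\}.
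\end{equation}
This function is $1$-Lipschitz for $d_H$ and takes values in $[\tau_0,1]$. It does not increase when $J$ is replaced by a subinterval, because $\lambda_H\ge\tau_0$. Moreover,
\begin{equation}\label{compare}
T_K\le T_H\le(K/H)^2T_K\qquad\text{for }K\ge H,
\end{equation}
since $\lambda_H$ and $d_H$ obey the same inequalities.

Let $\cQ_H$ consist of those maximal dyadic $H$-cubes with $\tau_Q\le10^{-4}\inf_QT_H$ that meet $J\times\R^3$. Then $T_H\sim\tau_Q$ on $100Q$, and there are $O(\log N)$ different sizes. Choose bump functions $\psi_Q$, supported in $\frac32Q$, whose sum is $1$ on $J\times\R^3$. We call $Q$ \emph{inner} if $100Q\subset J\times\R^3$. The other cubes have $\tau_Q\le\tau_0$ and form $O(1)$ layers.

Two cubes are \emph{neighbours} if $5Q\cap5Q'\ne\emptyset$. Each cube has $O(1)$ neighbours, and their sizes differ from its own by a factor of at most $4$. For a sequence $F=(F_Q)$, let $(\cN F)_Q$ be the sum of $F$ over the neighbours of $Q$, including $Q$.

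\begin{nb}[Negligible terms]\label{rem:negl}
By \eqref{side}, our cut-offs vary at a spatial scale $r_Q\ge H^{2/7}$. Let $m$ be a smooth symbol with bounded derivatives, supported in $|\xi|\lesssim H$. If the supports of $\chi$ and $1-\chi'$ are at spatial distance $\gtrsim r_Q$, then $\chi m(D)(1-\chi')$ is smoothing, has a rapidly decaying kernel and gains any power of $H$. The same gain holds for the part of $\chi U$ whose frequencies are at distance $\gtrsim1$ from those of $U$. By the proof of Lemma \ref{lem:lwp}, $u$ is bounded in $H^b_tH^{-3}_x$ near $J$ by a power of $N$. Hence such terms are $O(H^{-100})$ in the weighted norms below, even after square summation over $\cQ_H$. We call them \emph{negligible} and omit them. For instance, we may replace $m(D)u$ by $m(D)(\chi_Qu)$ near the support of $\psi_Q$.
\end{nb}

\subsection{Counting cubes along curves}
Let $\cV$ be a convex subset of $\{|v|\le10^4H^2\}$. A \emph{$\cV$-curve} is a Lipschitz map $\gamma:\R\to\R^3$ with $\dot\gamma\in\cV$ a.e. Write $\gamma_Q=\jap{(x_Q-\gamma(t_Q))/r_Q}^{-10}$. For a nonnegative sequence $F$ on $\cQ_H$, define
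\[
\|F\|_\cV=\sup\Big\{\sum_Qc_QF_Q:\ c_Q\ge0,\ \sum_Qc_Q\gamma_Q\le1\text{ for all $\cV$-curves }\gamma\Big\}.
\]
Any admissible $c$ has $c_Q\le1$, and $\|F\|_{\ell^\infty}\le\|F\|_\cV\le\|F\|_{\ell^1}$. This norm decreases when $\cV$ is enlarged. Since $\gamma_Q\sim\gamma_{Q'}$ for neighbours, $\cN$ is bounded for all three norms. So is
\[
\cK=\sum_{i\ge0}(c_0\cN)^i,
\]
where $c_0$ is a small absolute constant. We write $\|\cdot\|_\slow$ and $\|\cdot\|_\fast$ for the norms associated with
\[
\cV_\slow=\{|v|\le H^2/16\},\qquad\cV_\fast=\{v_1\le-H^2/8,\ |v|\le20H^2\}.
\]

\begin{lem}\label{lem:count}
\textup{(i)} If $\dist(\cV,\cV')\gtrsim\theta H^2$ with $0<\theta\le1$, then $\sum_QF_QG_Q\la\theta^{-1}\|F\|_\cV\|G\|_{\cV'}$.

\textup{(ii)} Let $K\ge H$. Suppose that each $Q'\in\cQ_K$ is given a time $t'$ with $|t'-t_{Q'}|\lesssim\tau_{Q'}$, and a set $\mathcal S(Q')$ of cubes $Q\in\cQ_H$ with
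\[
r_Q+|x_Q-x_{Q'}|\lesssim r_{Q'},\qquad|t_Q-t'|\lesssim\tau_Q.
\]
Then, for every curve $\gamma'$ which is fast at frequency $K$,
\[
\sum_{Q'\in\cQ_K}\gamma'_{Q'}\sum_{Q\in\mathcal S(Q')}F_Q\la\|F\|_\slow.
\]
\end{lem}

\begin{proof}
(i) By the definition of the norms, it suffices to prove $\sum_Q\gamma_Q\gamma'_Q\la\theta^{-1}$ for a $\cV$-curve $\gamma$ and a $\cV'$-curve $\gamma'$. Fix the side $r$ of the cubes. The layer centred at time $t$ contributes $O(\jap{(\gamma(t)-\gamma'(t))/r}^{-10})$. By convexity, the component of $(\gamma-\gamma')/r$ in some fixed direction increases by $\gtrsim\theta$ from one layer to the next. Each size therefore contributes $O(\theta^{-1})$.

(ii) It suffices to treat $F_Q=\gamma_Q$, with $\gamma$ slow at frequency $H$. The cubes of a given size in $\mathcal S(Q')$ lie in $O(1)$ layers and satisfy $|\gamma(t_Q)-\gamma(t_{Q'})|\lesssim r_{Q'}$. Their weights $\gamma_Q$ thus add up to $O(\gamma_{Q'})$. We conclude as in (i), on $\cQ_K$ and with $\theta=1$.
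\end{proof}

\section{Proof of the transport estimate}\label{sec:transport}

We decompose the solution according to velocity. Let $\theta$ be dyadic, with $M^{-3q/4}\le\theta\le\theta_0:=2^{-20}$. The family $\cC(M,\theta)$ consists of the \emph{caps}
\[
p_\alpha(\xi)=\varphi\Big(\frac{v(\xi)-v_\alpha}{\theta M^2}\Big),\qquad v_\alpha\in\theta M^2\mathbb Z^3,\quad M^2/2\le|v_\alpha|\le8M^2.
\]
We also allow $\theta=1$, in which case the family has the single element $p_M$, with $v_\alpha=0$. In all cases the symbols are even and have boundedly overlapping supports. They are supported in $|\xi|\le3M$, are constant on $|\xi|\le M/3$, and satisfy $|\partial^ip_\alpha|\lesssim(\theta M)^{-|i|}$. Set
\[
u_\alpha=p_\alpha u,\qquad\cV_\alpha=\{|v-v_\alpha|\le100\theta M^2\},\qquad\Xi_\alpha=\{\xi:|v(\xi)-v_\alpha|\le\tfrac9{10}\theta M^2\}.
\]
For $\theta<1$, the cells $\Xi_\alpha$ cover $\{M^2\le|v(\xi)|\le4M^2\}$.

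With each cap we associate the coordinates $(t,X)$, where $X=(x-tv_\alpha)/(\theta M^2)$. The time derivative in these coordinates is $D_t=\partial_t+v_\alpha\cdot\nabla_x$. A real function $A$ is \emph{$\alpha$-adapted} if
\[
|\partial^i_{t,X}A|\le T_M^{-|i|}\qquad\text{for }0\le|i|\le1000.
\]
The mass received by $u_\alpha$ is measured by the \emph{source}
\[
S_\alpha(A)=\int_J\!\int Au_\alpha\big(\cL u_\alpha-p_\alpha(0)\,\partial_1(u_\alpha^2)\big)\,dx\,dt.
\]
Finally, for $Q\in\cQ_H$, let $m_\alpha(Q)=\tau_Q^{-1}\|\chi_Qu_\alpha\|_{L^2}^2$ if $Q$ is inner, and $m_\alpha(Q)=0$ otherwise. For an interval $I$, we denote by $\one_IF$ the restriction of $F$ to the cubes with $t_Q\in I$.

\begin{prop}\label{prop:transport}
Fix a family $\cC(M,\theta)$ and let $2^{-30}H\le M\le8H$. Suppose that either $|J|\le\tau_0$, or
\begin{equation}\label{Sweak}
\sum_\alpha|S_\alpha(A_\alpha)|\le\theta^{-1}M^{2q}\qquad\text{for all choices of $\alpha$-adapted }A_\alpha.
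\end{equation}
Then $\R$ can be divided into $O(\theta^{-1})$ intervals $I$ such that
\begin{equation}\label{transport}
\sum_\alpha\|\one_I\cK m_\alpha\|_{\cV_\alpha}\la M^{2q}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{massH}, each layer contributes $\la M^{2q}$ to $\sum_\alpha\|m_\alpha\|_{\ell^1}$. This settles the case $|J|\le\tau_0$, where there are $O(1)$ layers. It also gives
\begin{equation}\label{layers}
\sum_\alpha\sum_{|t_Q-t|\le R\tau_Q}m_\alpha(Q)\la RM^{2q},\qquad t\in\R,\ R\ge1.
\end{equation}

\emph{Step 1. Choice of the intervals.} Take a smooth $T\sim T_M$ with $|\partial^iT|\lesssim T^{1-|i|}$ in the variables $(t,x/M^2)$. The same bounds then hold in the variables $(t,X)$. In the latter variables, define
\[
E_\alpha F(z)=\int F(z+cT(z)y)\varrho(y)\,dy,
\]
where $\varrho$ is a smooth probability density on the unit ball of $\R^4$ and $c$ is small. If $|F|\le1$, then $E_\alpha F$ is a bounded multiple of an $\alpha$-adapted function. By Fubini's theorem, $S_\alpha(E_\alpha F)=\int F\nu_\alpha$ for some $\nu_\alpha\in L^1(\R^{1+3})$, and \eqref{Sweak} gives $\sum_\alpha\|\nu_\alpha\|_{L^1}\lesssim\theta^{-1}M^{2q}$. We choose the intervals so that
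\[
\sum_\alpha\|\nu_\alpha\|_{L^1(I\times\R^3)}\le M^{2q}.
\]

If a chain of $i$ neighbours leads from a cube $Q$ with $t_Q\notin I$ to a cube centred in $I$, then $\dist(t_Q,\partial I)\le C^i\tau_Q$. As $c_0$ is small, \eqref{layers} yields $\sum_\alpha\|\one_I\cK(\one_{\R\setminus I}m_\alpha)\|_{\ell^1}\la M^{2q}$. It therefore suffices to bound $\sum_\alpha\|\one_Im_\alpha\|_{\cV_\alpha}$. By \eqref{layers} again, we may discard the cubes with $\dist(t_Q,\partial I)\le5\tau_Q$.

\smallskip
\emph{Step 2. A monotone weight.} Fix $\alpha$. Let $(c_Q)$ be admissible for $\cV_\alpha$ and supported on finitely many of the remaining inner cubes. Put
\[
h=\sum_Qc_Q\tau_Q^{-1}\chi_Q^+,\qquad F(t,x)=\sup_\gamma\int_{-\infty}^th(t',\gamma(t'))\,dt',
\]
where $\gamma$ runs over the $\cV_\alpha$-curves with $\gamma(t)=x$. Then $F$ is Lipschitz, vanishes before $I$, and satisfies $0\le F\lesssim1$. Extending curves by straight segments, we find that
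\[
D_tF\ge h+100|\nabla_XF|\quad\text{a.e.}
\]
Differentiating under the integral sign gives
\[
D_tE_\alpha F\ge(1-Cc)E_\alpha(D_tF),\qquad|\nabla_XE_\alpha F|\le(\tfrac1{100}+Cc)E_\alpha(D_tF).
\]
Let $t_1=\min\{\sup I,\sup J\}$ and $A=E_\alpha(\one_{t<t_1}F)$. Outside the set $|t-t_1|\le cT$, either $A=E_\alpha F$, or both $A$ and $E_\alpha h$ vanish. On that set, $E_\alpha h$ and the first derivatives of $A$ are $O(T^{-1})$. Hence, for a suitable $C$,
\begin{equation}\label{G}
G:=D_tA+\frac C{\tau_0+|t-t_1|}\ge\max\big\{\tfrac12E_\alpha h,\ 25|\nabla_XA|\big\}.
\end{equation}
For $c$ small we have $E_\alpha h\ge\sum_Qc_Q\tau_Q^{-1}\one_{3Q}$, so that $\sum_Qc_Qm_\alpha(Q)\lesssim\int_J\int Gu_\alpha^2$.

\smallskip
\emph{Step 3. The mass identity.} Let $\mathcal R$ be the multiplier with symbol $\zeta\varphi(\zeta/2)$, where $\zeta=(v(\xi)-v_\alpha)/(\theta M^2)$. Its norm on $L^2$ is at most $4$. Since $v(D)=e_1\Delta+2\partial_1\nabla$, integration by parts gives
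\begin{equation}\label{identity}
\frac d{dt}\int Au_\alpha^2=\int(D_tA)u_\alpha^2+\int(\nabla_XA\cdot\mathcal Ru_\alpha)u_\alpha+O\Big(\int|\nabla_x^3A|u_\alpha^2\Big)+2\int Au_\alpha\cL u_\alpha.
\end{equation}
As $G\ge0$, the function $\sqrt G$ is Lipschitz in $x$, with constant
\[
\lesssim\|\nabla_x^2G\|_\infty^{1/2}\lesssim\tau_0^{-3/2}(\theta M^2)^{-1}.
\]
Split the kernel of $\mathcal R$ dyadically into pieces supported in $|x|\lesssim2^i(\theta M)^{-1}$, $i\ge0$. Their operator norms are $O(2^{-10i})$, and therefore
\[
\|[\sqrt G,\mathcal R]\|_{L^2\to L^2}^2\lesssim\tau_0^{-3}\theta^{-4}M^{-6}\lesssim N^{18q}M^{3q-6}\lesssim1,
\]
because $21q<6$. For the same reason, $|\nabla_x^3A|\lesssim1$. By \eqref{G}, the second term on the right of \eqref{identity} is at most $\frac15\int Gu_\alpha^2+C\int u_\alpha^2$ in absolute value.

After integration over $J$, the last term of \eqref{identity} equals
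\[
2S_\alpha(A)-\tfrac43p_\alpha(0)\int_J\!\int(\partial_1A)u_\alpha^3.
\]
The cubic term is present only if $\theta=1$. It is then a small fraction of $\int_J\int Gu_\alpha^2$, since $\|u_\alpha\|_{L^\infty}\la M^{3/2+q}$ and $q<1/2$. We arrive at
\[
\int_J\!\int Gu_\alpha^2\lesssim\|\nu_\alpha\|_{L^1(I\times\R^3)}+\sum_{t\in\partial J}\|u_\alpha(t)\|_{L^2}^2+\int_J\frac{\|u_\alpha(t)\|_{L^2}^2}{\tau_0+|t-t_1|}\,dt.
\]
Taking the supremum over $(c_Q)$ and summing in $\alpha$ gives \eqref{transport}.
\end{proof}

\section{Proof of the local estimates}\label{sec:local}

Fix $H$ and let $a=H^{q-1/2+2\varepsilon}$. Let $\mathcal G$ be the set of symbols $g\ge0$ which are supported in $|\xi|\le4H$, are constant on $|\xi|\le2^{-30}H$, and have Lipschitz constant at most $2^{50}/H$. On an $H$-cube $Q$ we use the weights
\begin{gather*}
w_0=\jap{\xi/H}^{-k-3},\qquad w_1=\min\{1,\jap\xi/H\}^kw_0,\\
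w_*=(\rho_Q+H^{-q-\varepsilon})w_0,\qquad w_g=g+aw_1\quad(g\in\mathcal G).
\end{gather*}
They are uniformly temperate and $\lesssim w_0$. Each of them satisfies
\begin{equation}\label{weight}
\frac w{\rho_Q}(\xi'+\xi'')\lesssim\frac w{\rho_Q}(\xi')\Big\langle\frac{\xi''}{aH}\Big\rangle\qquad\text{for }|\xi''|\le\min\{|\xi'|,2H\}.
\end{equation}
For $w_0,w_1,w_*$ this holds even without the last factor. For $w_g$, note that $g(\xi'+\xi'')-g(\xi')$ is $O(|\xi''|/H)$ and vanishes unless $|\xi'|\sim H$. Also,
\begin{equation}\label{weight2}
\rho_Q(\xi'')\jap{\xi''/(aH)}\lesssim w_*(\xi'')\qquad\text{for }|\xi''|\le2H.
\end{equation}

For a symbol $w$, set $Z_w(Q)=\|w(\chi_Qu)\|_{X_Q}$. We abbreviate this to $Z_0,Z_1,Z_*$ for $w_0,w_1,w_*$. We write $Z_\fast$ when $w=\one_{H/2\le|\xi|\le2H}$, and $Z_\slow$ when $w=\one_{|\xi|\le2^{-10}H}$. The effect of the frequencies above $H$ is measured by
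\[
f_w(Q)=\sup\Big\{\Big|\iint\partial_1(\chi_QW)\,u_{>H}^2\Big|:\ \|w^{-1}W\|_{Y_Q}\le1\Big\}.
\]

\begin{lem}\label{lem:local}
Let $Q$ be an $H$-cube with $5Q\subset J\times\R^3$, and let $U=\chi_Q^+u$. For each of the four kinds of weights, and with a constant independent of $\eta$,
\[
Z_w(Q)\lesssim\tau_Q^{-1/2}\|\jap{\xi/H}^2wU\|_{L^2}+\|w_*U\|_{X_Q}\|wU\|_{X_Q}+f_w(Q).
\]
\end{lem}

\begin{proof}
From the definition of the norms,
\[
Z_w(Q)\lesssim\tau_Q^{-1/2}\|\jap{\xi/H}^2w(\chi_Qu)\|_{L^2}+\sup_{\|w^{-1}W\|_{Y_Q}\le1}\Big|\iint W\cL(\chi_Qu)\Big|.
\]
We have
\[
\cL(\chi_Qu)=[\cL,\chi_Q]U+\chi_Q\partial_1\big(u_{\le H}(2u-u_{\le H})\big)+\chi_Q\partial_1(u_{>H}^2).
\]
The commutator is a sum of bump functions times multipliers of size $O(\tau_Q^{-1}\jap{\xi/H}^2)$, so it is controlled by the first term in the claim. The last summand gives $f_w$. In the middle summand we replace $u$ by $U$, by Remark \ref{rem:negl}. The smaller of the two input frequencies is at most $2H$. Thus \eqref{weight}, \eqref{weight2} and Lemma \ref{lem:spaces}(ii), with $U_0=\chi_QW$, give the bound $\|w_*U\|_{X_Q}\|wU\|_{X_Q}$.
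\end{proof}

A higher frequency $K$ is estimated on its own decomposition $\cQ_K$.

\begin{lem}\label{lem:high}
Let $K\ge2H$, and suppose that the quantities associated with $\cQ_K$ satisfy
\begin{equation}\label{CK}
\|Z_1^2\|_{\ell^1}\le K^{7q/2+3\delta},\qquad\|Z_\fast^2\|_\fast\le K^{2q+\delta}.
\end{equation}
Let $m$ be a smooth symbol, bounded together with its derivatives and supported in $H/4\le|\xi|\le2K$. Given functions $W_Q$, $Q\in\cQ_H$, put $W=\sum_Q\chi_QW_Q$ and
\[
F_Q=\|\Omega_QW_Q\|_{Y_Q}^2,\qquad\Omega_Q=\big(|\xi|+\min\{H,K^{1/3}\kappa_Q\}\big)^{1/2}\jap{\xi/H}^{k+2}.
\]
Then
\[
\Big|\int_J\!\int(\partial_1W)\,u_K\,m(D)u\Big|\lesssim K^{q-1/2-7\delta}\|F\|_\slow^{1/2}.
\]
\end{lem}

\begin{proof}
Write $\one_JW=\sum_{Q'\in\cQ_K}\one_J\psi_{Q'}W$, and in each term replace $u$ by $\chi_{Q'}u$. Let $\mathcal S(Q')$ be the set of $Q\in\cQ_H$ with $3Q\cap2Q'\ne\emptyset$. By \eqref{compare}, these cubes satisfy $(H/K)^2\tau_Q\lesssim\tau_{Q'}\lesssim\tau_Q$. Hence Lemma \ref{lem:count}(ii) applies with $t'=t_{Q'}$. Moreover, since $q<1/3$,
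\[
\kappa_{Q'}\lesssim\min\{N^{2q},(K/H)^{2/3}\kappa_Q\}\lesssim\min\{H,K^{1/3}\kappa_Q\}.
\]
The frequency $\xi$ of the test function and the frequency $\xi''$ of the last factor satisfy $K/|\xi''|\lesssim\jap{\xi/H}$. By Lemma \ref{lem:spaces}(ii), the contribution of $Q'$ is therefore
\[
\la K^{-1}\big\|(\kappa_{Q'}+|\xi|)^{1/2}\jap{\xi/H}^{k+1}(\one_J\psi_{Q'}W)\big\|_{Y_{Q'}}Z_\fast(Q')Z_1(Q').
\]
The set $\mathcal S(Q')$ is contained in $O(\log N)$ layers. Applying Lemma \ref{lem:spaces}(iv) and (iii) to each layer, we see that the $Y_{Q'}$ norm above is $\la(\sum_{Q\in\mathcal S(Q')}F_Q)^{1/2}$. By Cauchy--Schwarz and Lemma \ref{lem:count}(ii), the sum over $Q'$ is
\[
\la K^{-1}\|F\|_\slow^{1/2}\|Z_\fast^2\|_\fast^{1/2}\|Z_1^2\|_{\ell^1}^{1/2}\le K^{q-1/2-8\delta}\|F\|_\slow^{1/2},
\]
where we used \eqref{CK} and \eqref{numer}.
\end{proof}

For a symbol $w$, let $m_w(Q)=\tau_Q^{-1}\|\jap{\xi/H}^2w(\chi_Qu)\|_{L^2}^2$ if $Q\in\cQ_H$ is inner, and $m_w(Q)=0$ otherwise.

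\begin{prop}\label{prop:local}
Let $1\le j\le n$. Suppose that, for all $M\ge N_{j-1}$, the conclusion of Proposition \ref{prop:transport} holds and
\begin{equation}\label{Dweak}
\int_J\!\int T_M^{-1}u_M^2\le M^{7q/2+2\delta}.
\end{equation}
Then the following hold on $\cQ_H$, for every $H\ge N_j$.
\begin{enumerate}
\item[(a)] $\|Z_0^2\|_{\ell^\infty}\la H^{2q}$ and $\|Z_1^2\|_{\ell^1}\la H^{7q/2+2\delta}$.
\item[(b)] There is a sequence $e\ge0$ with $\|e\|_{\ell^1}\la H^{2q}$ such that $Z_g^2\lesssim\cK(m_g+e)$ for all $g\in\mathcal G$.
\item[(c)] $\|Z_\fast^2\|_\fast+\|Z_\slow^2\|_\slow\la H^{2q}$.
\item[(d)] $\int_J\int T_H^{-1}u_H^2\la H^{7q/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $u$ is smooth, $\sum_{Q\in\cQ_K}Z_0(Q)^2$ is bounded uniformly in $K$, by a constant depending on $u$ and $N$. Thus \eqref{CK} holds for all sufficiently large $K$. Also, (a) and (c) imply \eqref{CK} for $K=H$. By downward induction, we may therefore assume \eqref{CK} for all $K\ge2H$.

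\smallskip
\emph{Step 1. The forcing terms.} We have
\[
u_{>H}^2=\sum_{K\ge2H}u_K(u_{\le K}+u_{\le K/2}-2u_{\le H}),
\]
and Lemma \ref{lem:high} applies to each term. Note that $\Omega_Qw_0\lesssim H^{1/2}$, and that $\Omega_Qw_*\lesssim K^{1/6+\varepsilon}+H^{1/2-q}\lesssim K^{1/2-q}$. Using $\|F\|_\slow\le\|F\|_{\ell^1}$ and duality, we get, for inner cubes,
\begin{equation}\label{forcing}
\sum_Qf_{w_0}(Q)^2\lesssim H^{2q-14\delta},\qquad f_{w_*}(Q)\lesssim H^{-7\delta}.
\end{equation}
The second bound also holds for the dyadic subcubes $P$ of $Q$. Indeed, for $P\ne Q$ we have $\chi_P=\chi_Q\chi_P$, $\rho_P\le\rho_Q$ and $\|\cdot\|_{Y_Q}\le\|\cdot\|_{Y_P}$.

\smallskip
\emph{Step 2. Smallness of $Z_*$.} Let $\beta_i$ be the supremum of $Z_*(P)$ over the dyadic subcubes $P\subset Q\in\cQ_H$ with $\tau_P=2^{-i}\tau_Q\ge10^{-5}\tau_0$. For large $i$ there are none, and we set $\beta_i=0$.

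If $\tau_P\le\tau_0$, then $Z_*(P)\lesssim\eta^{1/2}$ by Lemma \ref{lem:lwp}, \eqref{massH} and \eqref{rhosmall}. Otherwise $Q$ is inner, and we apply Lemma \ref{lem:local} to $P$. Since $\lambda_H\ge T_H>10\tau_P$ on $5P$, we have
\[
\kappa_P^{-1/2}\|\chi_P^+V\|_{L^\infty_tL^2_x}\lesssim\eta^{1/2}.
\]
The remaining contributions to the $L^2$ term in that lemma are bounded by
\[
H^{-\varepsilon/2}+\sup_{|\xi|\ge N^{1-2\varepsilon}}|\xi|^{-1/2+\varepsilon}(N+|\xi|)^q,
\]
which tends to zero as $N\to\infty$. Finally, $5P$ is covered by $O(1)$ cubes of generation $i+1$ and of comparable size, so that $\|w_*(\chi_P^+u)\|_{X_P}\lesssim\beta_{i+1}$. Hence $\beta_i\le C\eta^{1/2}+C\beta_{i+1}^2$, with $C$ independent of $\eta$. For small $\eta$ it follows that
\[
Z_*(Q)\lesssim\eta^{1/2},\qquad Q\in\cQ_H.
\]
In particular $Z_0\lesssim H^{q+\varepsilon}$.

\smallskip
\emph{Step 3. Proof of (a) and (b).} Let $f(Q)=f_{w_0}(Q)$ for inner cubes, and $f(Q)=\|\jap{\xi/H}^{-3}(\chi_Qu)\|_{X_Q}$ for the others. By \eqref{forcing} and Lemma \ref{lem:lwp}, $\|f^2\|_{\ell^1}\la H^{2q}$. For $w=w_1$ or $w=w_g$, Lemma \ref{lem:local} and Step 2 give
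\[
Z_w^2\le C\cN(m_w+f^2)+C\eta\,\cN Z_w^2.
\]
We fix $\eta$ so that $C\eta\le c_0/2$. As $Z_w$ is bounded, iteration yields
\begin{equation}\label{Zw}
Z_w^2\lesssim\cK(m_w+f^2).
\end{equation}

To sum $m_{w_1}$, decompose $u$ in frequency. The frequencies below $N_{j-1}$ contribute
\[
\lesssim\tau_0^{-1}N^{2q}(N_{j-1}/N_j)^{2k}\lesssim1,
\]
by Lemma \ref{lem:spaces}(iii) and the choice of $k$. Therefore, by Cauchy--Schwarz, \eqref{compare} and \eqref{Dweak},
\[
\|m_{w_1}\|_{\ell^1}\lesssim1+\sum_{M\ge N_{j-1}}\min\Big\{\frac MH,\frac HM\Big\}^k\int_J\!\int T_H^{-1}u_M^2\lesssim H^{7q/2+2\delta}.
\]
Together with \eqref{Zw}, this completes the proof of (a). It also gives (b), with $e=a^2m_{w_1}+f^2$, because $a^2H^{3q/2+2\delta}\le1$ by \eqref{numer}.

\smallskip
\emph{Step 4. Proof of (c).} The symbol $p_\alpha$ equals $1$ on a neighbourhood of $\Xi_\alpha$ of width $\sim\theta M$. Hence, for inner $Q$ and up to negligible terms,
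\begin{equation}\label{cell}
\tau_Q^{-1}\|\one_{\Xi_\alpha}(D)(\chi_Qu)\|_{L^2}^2\lesssim m_\alpha(Q).
\end{equation}
We have $Z_\fast\le Z_g$ for some $g\in\mathcal G$ supported in $0.4H\le|\xi|\le2.1H$. By \eqref{vel}, this annulus is covered by $O(1)$ cells with $\theta=\theta_0$ and $\cV_\alpha\subset\cV_\fast$. Likewise $Z_\slow\le Z_g$ for $g=\varphi(2^{10}\xi/H)$. The support of this symbol lies in the cell of $\cC(2^{-8}H,1)$, for which $\cV_\alpha\subset\cV_\slow$. Now (c) follows from (b), \eqref{cell} and \eqref{transport}.

\smallskip
\emph{Step 5. Proof of (d).} The integral in (d) is
\[
\lesssim\sum_QZ_\fast(Q)^2\le\|Z_\fast^2\|_\fast\ \sup_{\gamma\text{ fast}}\sum_Q\gamma_Q.
\]
Fix a fast curve $\gamma$ and a duration $\tau$. Counting layers gives $\sum_{\tau_Q=\tau}\gamma_Q\lesssim\tau^{-1}$.

For a second bound, consider \eqref{defT} at the centre $z_Q$ of $Q$. The cubes for which the first term is the smaller one lie in $O(1)$ layers. For each of the others, there is $z'=(t',x')\in J\times\R^3$ with $\lambda_H(z')+d_H(z_Q,z')\lesssim\tau$. Let $B$ be the ball of radius $H^2\lambda_H(z')$ around $x'$, and let $\mathcal S(Q)$ be the set of cubes of $\cQ_H$ that meet $\{t'\}\times B$. Then
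\[
\tau^{-1/3}\lesssim\int_BV(t')^2\lesssim\sum_{P\in\mathcal S(Q)}Z_\slow(P)^2.
\]
Lemma \ref{lem:count}(ii), with $K=H$, and (c) give $\sum_{\tau_Q=\tau}\gamma_Q\la1+H^{2q}\tau^{1/3}$. Since
\[
\min\{\tau^{-1},H^{2q}\tau^{1/3}\}\le H^{3q/2},
\]
we obtain $\sum_Q\gamma_Q\la H^{3q/2}$, and (d) follows from (c).
\end{proof}

\section{Proof of the almost conservation law}\label{sec:ac}

The next estimate recovers \eqref{Sweak} with a gain of a power of $M$.

\begin{prop}\label{prop:source}
Under the hypotheses of Proposition \ref{prop:local}, let $M\ge N_j$. For every family $\cC(M,\theta)$ and all $\alpha$-adapted $A_\alpha$,
\[
\sum_\alpha|S_\alpha(A_\alpha)|\la\theta^{-1}M^{2q-7\delta}.
\]
\end{prop}

\begin{proof}
Changing the signs of the $A_\alpha$, we may drop the absolute values. We work on $\cQ_H$, with $H=2^{12}M$. Once a cube $Q$ is fixed, we write $\tau=\tau_Q$, $r=r_Q$ and $\|\cdot\|=\|\cdot\|_{X_Q}$. By \eqref{side}, $\theta^2rM\gtrsim M^{6/7}$.

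\smallskip
\emph{Step 1. Multiplication by the weights.} Let $B_\alpha$ be a smooth truncation of $\psi_QA_\alpha$ to the spatial frequencies $|\xi|\le\theta M/100$. As $\psi_QA_\alpha$ varies at the spatial scale $\theta r$, the truncation error is negligible. If $W$ has frequencies in $\{|v(\xi)-v_\alpha|\le10\theta M^2\}$, then
\begin{equation}\label{mult}
\|(\nabla_x^iB_\alpha)W\|\lesssim(\theta r)^{-i}\|W\|,\qquad i=0,1,2.
\end{equation}
Indeed, $[\cL,B_\alpha]W$ equals $(D_tB_\alpha)W+\nabla_xB_\alpha\cdot(v(D)-v_\alpha)W$, plus terms with two or three derivatives on $B_\alpha$. Its $L^2$ norm is
\[
\lesssim\big(\tau^{-1}+M(\theta r)^{-2}\big)\|W\|_{L^2}\lesssim\tau^{-1}\|W\|_{L^2}.
\]
This gives the case $i=0$ in $X_Q^0$ and $X_Q^1$, and we interpolate. The derivatives of $B_\alpha$ are treated in the same way. The same bounds hold with $\chi_Q$ in place of $\psi_Q$.

\smallskip
\emph{Step 2. Frequencies above $H$.} In $\cL u_\alpha=p_\alpha\partial_1(u^2)$, write
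\[
u^2=u_{\le H}^2+\sum_{K\ge2H}u_K(u_{\le K}+u_{\le K/2}).
\]
The terms of the sum are tested against $\partial_1W$, where $W=\sum_\alpha p_\alpha(A_\alpha u_\alpha)$ has frequencies at most $3M$. We may therefore apply $1-\varphi(8D/K)$ to their second factors. Take $W_Q=\psi_QW$. By \eqref{mult}, Remark \ref{rem:negl} and the bounded overlap of the caps,
\[
\|\Omega_QW_Q\|_{Y_Q}\lesssim H^{1/2}Z_\slow(Q).
\]
By Lemma \ref{lem:high} and Proposition \ref{prop:local}, these terms contribute $\la H^{2q-7\delta}$ in total.

\smallskip
\emph{Step 3. The estimate on one cube.} Let $U=\varphi(D/H)(\chi_Qu)$. Up to negligible terms, what remains is the sum over $Q$ of
\[
S(Q)=\sum_\alpha\int_J\!\int B_\alpha\,(p_\alpha U)\,\partial_1\big(p_\alpha(U^2)-p_\alpha(0)(p_\alpha U)^2\big).
\]
Split $U=\ell+h$, where $\ell=\varphi(100D/M)U$. Let $v_0$ be any vector with $2^{-40}H^2\le|v_0|\le48H^2$, and put
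\[
y=\|h\|\lesssim Z_1(Q),\qquad z=H^{-2}\|(v(D)-v_0)U\|.
\]
We claim that
\begin{equation}\label{SQ}
|S(Q)|\la\theta^{-1}H^{-1/2}\big(yzZ_1(Q)+H^{-1/2}Z_1(Q)^3\big).
\end{equation}

We use Lemma \ref{lem:spaces}(ii) in the following form. If all frequencies are $\lesssim H$ and those of $U_1$ are $\gtrsim H$, then
\begin{equation}\label{tri}
\Lambda\big(|\xi_1||\xi''|/H;U_0,U_1,U_2\big)\la H^{-1/2}\|U_0\|_{Y_Q}\|U_1\|\|U_2\|.
\end{equation}
The factor $|\xi''|/H$ can be dropped if the frequencies of $U_2$ are also $\gtrsim H$. The cut-off $\one_J$ is always placed on $U_0$.

Let $h^+$ be the part of $h$ with $|\xi|\ge M/5$. Then
\begin{equation}\label{dich}
\|\ell\|\|h^+\|\lesssim zZ_1(Q).
\end{equation}
Indeed, if $|v_0|\ge M^2/50$, then $\|\ell\|\lesssim z$ by \eqref{vel}. Otherwise $\|h^+\|\lesssim\min\{z,Z_1(Q)\}$, while $\|\ell\|\lesssim z+Z_1(Q)$ because $|v_0|\gtrsim H^2$. We now go through the terms of $S(Q)$, omitting the index $\alpha$.

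\medskip
\noindent\textbf{Case 1.} \emph{Terms containing $\ell$, with $\theta<1$.} Here $p(0)=0$, $pU=ph=ph^+$ and $p(\ell^2)=0$. The only such term is
\begin{multline*}
2\iint B\,(ph)\,\partial_1p(\ell h)=2\iint B\,(ph)\,\partial_1([p,\ell]h)\\
+\iint(\partial_1\ell)B(ph)^2-\iint(\partial_1B)\ell(ph)^2.
\end{multline*}
The commutator has a symbol of size $O(|\xi''|/(\theta M))$, where $\xi''$ is the frequency of $\ell$. We apply \eqref{tri} with $\widetilde U_0$ equal to the sum over $\alpha$ of the moduli of the Fourier transforms of $\one_JB\,ph$, whose supports have bounded overlap. For the second integral, we use \eqref{tri} with $U_0=\one_J\ell$. For the third, we use $|\partial_1B|\lesssim(\theta r)^{-1}$ and $\|\ell\|_{L^\infty}\lesssim H^{3/2}\|\ell\|$. After summation in $\alpha$, all three are
\[
\la\theta^{-1}H^{-1/2}y\|\ell\|\|h^+\|,
\]
which suffices by \eqref{dich}.

\medskip
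\noindent\textbf{Case 2.} \emph{Terms containing $\ell$, with $\theta=1$.} Now $pU=\ell+ph$ and
\[
p(U^2)-(pU)^2=2[p,\ell]h+\big(p(h^2)-(ph)^2\big).
\]
Since $p=1$ on $|\xi|\le M/3$, we have $[p,\ell]h=[p,\ell]h^+$, and the frequencies of this function are disjoint from those of $B\ell$. When $p(h^2)-(ph)^2$ is tested against $\partial_1(B\ell)$, one of the two inputs must come from $h^+$. So \eqref{tri} gives the same bound as in Case 1.

\medskip
\noindent\textbf{Case 3.} \emph{Terms containing only $h$.} These are
\[
\iint p(B\,ph)\,\partial_1(h^2)+\tfrac23p(0)\iint(\partial_1B)(ph)^3.
\]
For any $W$ with $\|W\|\lesssim y$, Lemma \ref{lem:spaces}(i) gives
\begin{equation}\label{cubic}
\iint|\partial_1B||W|^3\lesssim(\theta r)^{-1}\|W\|_{L^2}\|W\|_{L^4}^2\lesssim(\theta r)^{-1}\tau^{1/2}y^3\le\theta^{-1}H^{-1}y^3.
\end{equation}
This handles the second integral. For the first, we distinguish two kinds of caps.

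\smallskip
\noindent\textbf{Subcase 3.1.} $|v_\alpha-v_0|>3\theta M^2$. Then $|v(\xi)-v_0|\ge\theta M^2$ on the support of $p$. By \eqref{mult} and bounded overlap, the sum of the functions $p(B\,ph)$ over these caps has norm $O(\theta^{-1}z)$. By \eqref{tri}, their contribution is $\la\theta^{-1}H^{-1/2}zy^2$.

\smallskip
\noindent\textbf{Subcase 3.2.} $|v_\alpha-v_0|\le3\theta M^2$. There are $O(1)$ such caps. Let $h_0$ be the part of $h$ with $|v(\xi)-v_0|\le5\theta M^2$. Then $ph=ph_0$ and $\|h-h_0\|\lesssim\theta^{-1}z$, so \eqref{tri} allows us to replace $h$ by $h_0$. Let $\bar p=\varphi((v_0-v_\alpha)/(\theta M^2))$, and write
\[
p(B\,ph_0)=\bar p^2Bh_0+\bar pB\,(p-\bar p)h_0+(p-\bar p)(B\,ph_0).
\]
We have $|p(\xi)-\bar p|\lesssim|v(\xi)-v_0|/(\theta M^2)$, and $v(D)$ is a differential operator of order two. By Leibniz's rule and \eqref{mult}, the last two terms have norm
\[
\lesssim\theta^{-1}\big(z+(\theta rM)^{-1}y\big)\lesssim\theta^{-1}(z+H^{-1/2}y),
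\]
and we apply \eqref{tri}. The first term contributes $-\frac23\bar p^2\iint(\partial_1B)h_0^3$, which is bounded by \eqref{cubic}. This proves \eqref{SQ}.

\smallskip
\emph{Step 4. Choice of $v_0$.} We show that $v_0=v_0(Q)$ can be chosen so that
\begin{equation}\label{variance}
\sum_Qy^2z^2\la H^{4q+2\delta}.
\end{equation}
Define a measure $\pi_Q$ on $\{|\xi|\le4H\}$ by $\pi_Q(\Xi)=(\cK m_{\one_\Xi})(Q)$. Let $\Xi^*=\{M/200\le|\xi|\le4H\}$. By Proposition \ref{prop:local}(a), each $\pi_Q$ has total mass $\la H^{2q}$, and
\begin{equation}\label{pisum}
\sum_Q\pi_Q(\Xi^*)\la H^{7q/2+2\delta}.
\end{equation}
Let $v_0$ be the mean of $v(\xi)$ over $\Xi^*$ with respect to $\pi_Q$, or any point of $v(\Xi^*)$ if $\pi_Q(\Xi^*)=0$. By \eqref{vel}, it lies in the range required in Step 3.

We apply Proposition \ref{prop:local}(b) to two symbols of $\mathcal G$. The first is a cut-off supported in $\Xi^*$ and equal to $1$ on the frequencies of $h$. The second is $\min\{1,2^{41}H^{-2}|v(\xi)-v_0|\}\varphi(\xi/2H)$. We obtain
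\[
y^2\lesssim\pi_Q(\Xi^*)+(\cK e)_Q,\qquad z^2\lesssim H^{-4}\int|v(\xi')-v_0|^2\,d\pi_Q(\xi')+(\cK e)_Q.
\]
By Jensen's inequality,
\[
y^2z^2\la H^{-4}\iint_{\xi\in\Xi^*}|v(\xi)-v(\xi')|^2\,d\pi_Q(\xi)\,d\pi_Q(\xi')+H^{2q}(\cK e)_Q.
\]
The sum over $Q$ of the last term is $\la H^{4q}$. By \eqref{pisum}, the pairs with $|v(\xi)-v(\xi')|\le CH^{2-3q/4}$ contribute $\la H^{4q+2\delta}$.

For each remaining pair, place $\xi$ and $\xi'$ in cells of families $\cC(M',\theta')$ and $\cC(M'',\theta'')$ with $2^{-30}H\le M',M''\le8H$. If $\xi'$ lies in the cell of $\cC(2^{-25}H,1)$, use that cell and take $\theta'=\theta_0$. Otherwise take the largest $\theta',\theta''\le\theta_0$ for which $\theta'M'^2$ and $\theta''M''^2$ do not exceed $10^{-3}|v(\xi)-v(\xi')|$. These values are allowed if $C$ is large. In this way we use $O(\log H)$ pairs of families, with $\theta'\sim\theta''$. Each product $\Xi_\alpha\times\Xi_\beta$ that occurs satisfies
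\[
\dist(\cV_\alpha,\cV_\beta)\gtrsim\theta'H^2,\qquad|v(\xi)-v(\xi')|\lesssim\theta'H^2\quad\text{on }\Xi_\alpha\times\Xi_\beta.
\]
Fix one pair of families. The common refinement of their two partitions in Proposition \ref{prop:transport} has $O(1/\theta')$ intervals $I$. By \eqref{cell}, Lemma \ref{lem:count}(i) and \eqref{transport}, the contribution of this pair is
\[
\lesssim\theta'^2\sum_I\sum_{(\alpha,\beta)}\sum_{t_Q\in I}(\cK m_\alpha)_Q(\cK m_\beta)_Q
\la\theta'\sum_I\sum_{\alpha,\beta}\|\one_I\cK m_\alpha\|_{\cV_\alpha}\|\one_I\cK m_\beta\|_{\cV_\beta}\la H^{4q}.
\]
This proves \eqref{variance}.

\smallskip
\emph{Step 5. Summation.} By \eqref{SQ}, Cauchy--Schwarz, \eqref{variance} and Proposition \ref{prop:local}(a),
\[
\sum_Q|S(Q)|\la\theta^{-1}H^{-1/2}\big(H^{2q+\delta}H^{7q/4+\delta}+H^{q-1/2}H^{7q/2+2\delta}\big).
\]
By \eqref{numer}, the right-hand side is $\lesssim\theta^{-1}H^{2q-8\delta}$.
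\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
We prove the following statement by induction on $j=1,\dots,n$. If $J$ satisfies \eqref{apriori} and $|J|\le\tau_0N^{(j-1)\delta}$, then
\begin{equation}\label{Pj}
\sum_\alpha|S_\alpha(A_\alpha)|\le\theta^{-1}M^{2q-2\delta},\qquad\int_J\!\int T_M^{-1}u_M^2\le M^{7q/2+\delta/2}
\end{equation}
for all $M\ge N_j$, all families $\cC(M,\theta)$ and all $\alpha$-adapted $A_\alpha$. Since $\varepsilon$ is small and $N$ is large, \eqref{Pj} follows from Propositions \ref{prop:local}(d) and \ref{prop:source}. It remains to check their hypotheses.

If $j=1$, then $|J|\le\tau_0$. Hence Proposition \ref{prop:transport} applies, and \eqref{Dweak} follows from $T_M\ge\tau_0$ and \eqref{massH}.

If $j>1$, divide $J$ into at most $2N^\delta$ intervals $J'$ to which the case $j-1$ applies. The function $T_M$ associated with $J'$ is not larger than the one associated with $J$. In particular, a function adapted for $J$ is adapted for $J'$. Adding the estimates \eqref{Pj} for the intervals $J'$, and using $2N^\delta\le M^{3\delta/2}$, we obtain \eqref{Sweak} and \eqref{Dweak} for all $M\ge N_{j-1}$. This completes the induction.

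Finally, $N_n=N$ and $\tau_0N^{(n-1)\delta}\ge1$. We apply the case $j=n$ to the interval with endpoints $t<t'$, with $\theta=1$ and $A=1$. The source is then
\[
\tfrac12\big(\|p_Mu(t')\|_{L^2}^2-\|p_Mu(t)\|_{L^2}^2\big),
\]
and the theorem follows from \eqref{Pj}.
\end{proof}

\section{Application: global well-posedness}\label{sec:gwp}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $q\in(-s,2/7)$ so close to $-s$ that $q+s<\delta=(2-7q)/40$. Suppose first that $u_0\in H^\infty$. By the $L^2$ theory of \cite{HK} and persistence of regularity, $u\in C(\R;H^\infty)$. By \eqref{vel},
\[
\|f\|_{(N)}^2\sim\sum_{M\ge N}M^{-2q}\|p_Mf\|_{L^2}^2,
\]
uniformly in $N$. Moreover, $\|u_0\|_{(N)}\lesssim N^{-(q+s)}\|u_0\|_{H^s}$. If \eqref{apriori} holds on $J=[0,t]$, Theorem \ref{thm:ac} gives
\[
\|u(t)\|_{(N)}^2\lesssim N^{-2(q+s)}\|u_0\|_{H^s}^2+N^{-2\delta}.
\]
Take $N\sim C(1+\|u_0\|_{H^s})^{1/(q+s)}$ with $C$ large, so that this yields $\|u(t)\|_{(N)}\le1/2$. By continuity, \eqref{apriori} holds on $[0,1]$. A second application of Theorem \ref{thm:ac} gives, for $t\in[0,1]$,
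\begin{align*}
\|u(t)\|_{H^s}^2&\lesssim N^{2q}+\sum_{M\ge N}M^{2s}\|p_Mu(t)\|_{L^2}^2\\
&\lesssim N^{2q}+\|u_0\|_{H^s}^2+\sum_{M\ge N}M^{2(q+s-\delta)}.
\end{align*}
The last series converges, so \eqref{growth} holds on $[0,1]$.

For $t>1$, apply this to the solution rescaled by \eqref{scaling} with $R=t^{1/3}$. The rescaling changes $H^s$ norms by at most a power of $R$. Negative times follow from the symmetry $u(t,x)\mapsto u(-t,-x)$. Thus \eqref{growth} holds for smooth data.

For general $u_0\in H^s$, approximate by smooth data and use the continuity of the local flow. Then \eqref{growth} holds on the maximal interval of existence. The local existence time in \cite{HK} depends only on the $H^s$ norm, so that interval is $\R$.
\end{proof}

\end{document}
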